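\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Neumann series of Bessel functions for perturbed Bessel equations:
a short proof and a corrected convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kravchenko and Torba expanded the regular solution of the equation
$-u''+\bigl(\frac{\ell(\ell+1)}{x^2}+q(x)\bigr)u=\omega^2u$ into a Neumann series of
Bessel functions, and the kernel of the transmutation operator into a Fourier-Jacobi
series. They stated that both truncation errors are $O(N^{-p})$ for $q\in W_1^{2p-1}$.
We give a short proof of the expansions and obtain the convergence rate directly from
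the recurrence for the coefficients, which the Mellin transform turns into a
telescoping sum.

The proof shows that the stated rate is false in general: for $\ell=1$ and $q(x)=x$ it
fails for every $p\ge6$. We find an explicit condition on the odd derivatives of $q$ at
the origin which is necessary and sufficient for this rate. The condition is void for
$p\le5$. If the relevant derivatives vanish, the errors are even $O(N^{-(2p-1)})$.
\end{abstract}

\section{Introduction}

The subject of this paper is the perturbed Bessel equation
\begin{equation}\label{Eq}
-u''+\left(\frac{\ell(\ell+1)}{x^2}+q(x)\right)u=\omega^2u,\qquad x\in(0,b],
\end{equation}
with $\ell\ge-1/2$, $\omega\in\mathbb C$ and a complex-valued potential such that
\begin{equation}\label{Cond}
x^\mu q(x)\in L_1(0,b)\qquad\text{for some }0\le\mu<1/2.
\end{equation}
Put $j_\nu(z)=\sqrt{\pi/(2z)}\,J_{\nu+1/2}(z)$ and $b_\ell(z)=zj_\ell(z)$. The regular
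solution, normalized by $u(\omega,x)\sim b_\ell(\omega x)$ as $x\to0$, can be written by
means of a transmutation operator,
\begin{equation}\label{Transmut}
u(\omega,x)=b_\ell(\omega x)+\int_0^xK(x,t)b_\ell(\omega t)\,dt.
\end{equation}

For $\ell=0$, a Neumann series of Bessel functions for $u$ was derived in \cite{KNT} by
expanding $K$ in Legendre polynomials. Versions for other $\ell$ followed in
\cite{KTC,KShT}. Kravchenko and Torba \cite{KT} then found expansions suited to all
$\ell$:
\begin{gather}
K(x,t)=\frac1x\sum_{n=0}^\infty\beta_n(x)\varphi_n\Bigl(\frac tx\Bigr),\qquad
\varphi_n(s):=s^{\ell+1}P_n^{(\ell+1/2,0)}(1-2s^2),\label{Kseries}\\
u(\omega,x)=b_\ell(\omega x)+\sum_{n=0}^\infty\beta_n(x)j_{\ell+2n+1}(\omega x).
\label{useries}
\end{gather}
Let $K_N$ and $u_N$ be obtained by keeping the terms with $n\le N$. The main result of
\cite{KT} (Theorem 5.2, together with Theorems 4.1 and 4.3 on the kernel) consists of
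these expansions and of the assertion that, for fixed $x>0$,
\begin{equation}\label{Claim}
\|K(x,\cdot)-K_N(x,\cdot)\|_{L_2(0,x)}=O(N^{-p}),\qquad
\sup_{\omega\in\mathbb R}|u(\omega,x)-u_N(\omega,x)|=O(N^{-p})
\end{equation}
whenever $q\in W_1^{2p-1}[0,b]$, $p\in\mathbb N$. Here $W_1^r$ denotes the Sobolev space
of functions with $r$ integrable derivatives.

The argument of \cite{KT} passes through an auxiliary kernel of Mehler type. The
smoothness of that kernel is deduced from a large-$\omega$ expansion of $u$, and its
Jacobi series is estimated by weighted moduli of continuity and a Jackson theorem.
Termwise fractional differentiation leads back to $K$, and a theorem on continuous
dependence covers the potentials \eqref{Cond}. Smoothness of a kernel followed by
polynomial approximation is also the method of the recent paper \cite{KT26} on regular
pencils. We know of no other argument for \eqref{Claim}.

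Our proof needs none of these steps. We expand $K$ directly and estimate the $\beta_n$
from their recurrence, which in \cite{KT} serves to compute them. After the Mellin
transform the recurrence becomes a first order difference equation with an explicit
integrating factor. The growth of this factor gives the decay of the coefficients, and
the potential contributes only a summable perturbation.

The assertion \eqref{Claim} cannot be proved as it stands, because it is false. For
$\ell=1$ and $q(x)=x$ we find $\beta_n(x)\sim(-1)^{n+1}x^3/(2n^5)$, and both estimates
fail for $p\ge6$. To describe what is true, put $\lambda=2\ell+1$ if $\ell$ is an
integer and $\lambda=\infty$ otherwise. For $q\in W_1^{2p-1}[0,b]$ define
\begin{equation}\label{defk}
k:=\min\bigl\{l\ge1:\ l\text{ is odd},\ l\le p-2,\ l<\lambda,\ q^{(l)}(0)\ne0\bigr\},
\qquad\min\emptyset:=\infty.
\end{equation}
We show that both errors are $O(N^{-\alpha})$ with $\alpha=\min\{2p-1,2k+3\}$, and that
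\eqref{Claim} holds if and only if $p\le2k+3$. Thus the theorem of \cite{KT} is proved in
every case in which it is true, and its other assertions are proved without any added
hypothesis. The series for $u'$ from \cite{KT} is not considered.

The basis $\{\varphi_n\}$ and the recurrence are taken from \cite{KT}, and the passage
from \eqref{Kseries} to \eqref{useries} follows \cite{KNT,KT}. We prove all of this anew.
Subtracting a Taylor polynomial before applying the Mellin transform is a standard device
for singular equations \cite{Kon}. For integer $\ell$, the vanishing of the odd
derivatives of order less than $2\ell+1$ is familiar as the trivial monodromy condition
of \cite{DG}.

Section \ref{S2} recalls the two known facts behind \eqref{Transmut}. The expansions are
proved in Section \ref{S3} and the recurrence in Section \ref{S4}. Section \ref{S5}
contains the estimate of the coefficients. In Section \ref{S6} we deduce the convergence
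rates and give the counterexample.

\section{The regular solution and the transmutation operator}\label{S2}

Throughout, $\kappa=\ell+1/2\ge0$, and a branch of $\omega^{\ell+1}$ is fixed. Besides
textbook properties of special functions, we use two published results. Both are also
among the starting points of \cite{KT}.

The first is \cite[Lemma 2.2]{KST}. The function $\omega^{-\ell-1}u(\omega,x)$ is even
and entire in $\omega$, and
\begin{equation}\label{Basic}
|u(\omega,x)-b_\ell(\omega x)|\le
C\left(\frac{|\omega|x}{1+|\omega|x}\right)^{\ell+1}e^{|\operatorname{Im}\omega|x}
\int_0^x\frac{y(1+|\log y|)|q(y)|}{1+|\omega|y}\,dy.
\end{equation}
It is stated there for real $q$ and $b=1$. The proof, by successive approximations,
uses only $|q|$, and the interval can be rescaled.

The second is the Paley-Wiener theorem for the Hankel transform \cite{Gr}. If
$f\in L_2(0,\infty)$ and $\omega^{-\ell-1}f(\omega)$ extends to an even entire function of
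exponential type at most $x$, then $f(\omega)=\int_0^xg(t)b_\ell(\omega t)\,dt$ for a
unique $g\in L_2(0,x)$.

Increasing $\mu$ slightly, we can absorb the logarithm in \eqref{Basic}. Since
$y/(1+\omega y)\le y^\mu\omega^{\mu-1}$ for $\omega>0$, the difference
$u(\omega,x)-b_\ell(\omega x)$ is square integrable in $\omega$. Hence \eqref{Transmut}
holds with $K(x,\cdot)\in L_2(0,x)$, a fact going back to \cite{Sta}.

\section{Representation of the kernel and of the regular solution}\label{S3}

The integral in the next lemma is the classical formula of Zernike \cite{Z}.

\begin{lemma}\label{LemBasis}
The functions $\varphi_n$ form an orthogonal basis of $L_2(0,1)$, with
$\|\varphi_n\|^2=1/(4n+2\ell+3)$, and
\begin{equation}\label{Zernike}
\int_0^1\varphi_n(s)b_\ell(zs)\,ds=j_{\ell+2n+1}(z).
\end{equation}
\end{lemma}

\begin{proof}
The substitution $v=s^2$ reduces the first statement to the orthogonality and
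completeness of the polynomials $P_n^{(\kappa,0)}(1-2v)$ with the weight $v^\kappa$ on
$(0,1)$. By the Rodrigues formula,
$v^\kappa P_n^{(\kappa,0)}(1-2v)=\frac1{n!}\frac{d^n}{dv^n}[v^{\kappa+n}(1-v)^n]$.
Integration by parts therefore gives
\[
\int_0^1v^{\kappa+i}P_n^{(\kappa,0)}(1-2v)\,dv=
\frac{(-1)^n\,i!\,\Gamma(\kappa+i+1)}{(i-n)!\,\Gamma(\kappa+i+n+2)}\quad\text{for }i\ge n,
\]
and zero for $0\le i<n$. Integrating the power series of $b_\ell$ termwise, with $i=n+l$,
we find that the left side of \eqref{Zernike} equals
\[
\frac12\sqrt{\frac{\pi z}2}\sum_{l=0}^\infty
\frac{(-1)^l(z/2)^{\kappa+2n+2l}}{l!\,\Gamma(\kappa+2n+l+2)}=j_{\ell+2n+1}(z).\qedhere
\]
\end{proof}

\begin{theorem}\label{ThmRepr}
Assume \eqref{Cond}, let $x\in(0,b]$, and put
$\beta_n(x)=(4n+2\ell+3)\int_0^xK(x,t)\varphi_n(t/x)\,dt$. Then \eqref{Kseries} holds in
$L_2(0,x)$, and \eqref{useries} holds with absolute and uniform convergence for $\omega$
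in compact subsets of $\mathbb C$. Moreover,
\begin{gather}
\|K(x,\cdot)-K_N(x,\cdot)\|_{L_2(0,x)}^2=
\frac1x\sum_{n>N}\frac{|\beta_n(x)|^2}{4n+2\ell+3},\label{Parseval}\\
\sup_{\omega\in\mathbb R}|u(\omega,x)-u_N(\omega,x)|\le
C\sqrt x\,\|K(x,\cdot)-K_N(x,\cdot)\|_{L_2(0,x)}.\label{CS}
\end{gather}
\end{theorem}

\begin{proof}
Lemma \ref{LemBasis} gives \eqref{Kseries} and \eqref{Parseval}, and it shows that
$u-u_N=\int_0^x(K-K_N)b_\ell(\omega t)\,dt$. The function $b_\ell$ is bounded on
$\mathbb R$ and on bounded sets, so the Cauchy-Schwarz inequality yields \eqref{CS} and
\eqref{useries}. The convergence is absolute because $\beta_n(x)=O(\sqrt n)$ and
$|J_\nu(z)|\le|z/2|^\nu e^{|\operatorname{Im}z|}/\Gamma(\nu+1)$ for $\nu\ge0$
\cite[(10.14.4)]{DLMF}.
\end{proof}

The power series of $z^{-\ell-1}j_{\ell+2n+1}(z)$ begins with $z^{2n}$. Consequently,
\begin{itemize}
\item[(T)] $\beta_n(x)$ is a linear combination, with constant coefficients, of the first
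$n+1$ Taylor coefficients in $z^2$ of $z^{-\ell-1}\bigl(u(z/x,x)-b_\ell(z)\bigr)$.
\end{itemize}

\begin{remark}
These are the coefficients of \cite{KT}. There one writes
$d_\ell(\omega)(u-b_\ell)=\int_{-x}^x\tilde R(x,t)e^{i\omega t}dt$ with
$d_\ell(\omega)=2^{\ell+1}\Gamma(\ell+3/2)\pi^{-1/2}\omega^{-\ell-1}$, and expands the even
function $\tilde R$ into the Fourier-Jacobi series with terms
$x^{-1}\tilde\beta_n(x)(1-t^2/x^2)^{\ell+1}P_{2n}^{(\ell+1,\ell+1)}(t/x)$. By the Rodrigues
formula and Poisson's integral, the Fourier transform of the $n$-th term is
$d_\ell(\omega)j_{\ell+2n+1}(\omega x)$ times
\[
(-1)^n\frac{2\sqrt\pi\,\Gamma(\ell+2n+2)}{x^{\ell+1}\Gamma(\ell+3/2)(2n)!}\,\tilde\beta_n(x).
\]
The remainder after the $N$-th term is orthogonal to the polynomials of degree at most
$2N+1$, so its transform is $O(\omega^{2N+2})$ at zero. By {\rm(T)}, the displayed number
is $\beta_n(x)$. This is the definition \cite[(1.7)]{KT}.
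\end{remark}

\section{Recurrent equations for the coefficients}\label{S4}

We write $D=x\,d/dx$, $V(x)=x^2q(x)$ and
\[
c_n=\frac{(-1)^n\beta_n}{4n+2\ell+3}\quad(n\ge0),\qquad c_{-1}=-1,\qquad
\Lambda_n(\zeta)=(\zeta+2n)(\zeta+2n+2\kappa).
\]
The following is the recurrence of \cite[Section 7]{KT} in this notation.

\begin{lemma}\label{LemRec}
For $n\ge0$,
\begin{equation}\label{Rec}
\Lambda_n(D)c_n-\Lambda_n(-D)c_{n-1}=V\cdot(c_n-c_{n-1}).
\end{equation}
If $q$ is bounded, then $c_n(x)=O(x)$ as $x\to0$.
\end{lemma}

\begin{proof}
The last statement follows from (T), Cauchy's formula on $|z|=1$ and \eqref{Basic}. Put
$F(x,z)=\sqrt{2/(\pi z)}\,u(z/x,x)$ and $\Theta=z\,\partial_z$. Equation \eqref{Eq} becomes
\begin{equation}\label{EqF}
\bigl((D+\Theta)^2+z^2-\kappa^2-V\bigr)F=0.
\end{equation}
Let $m_n=2n+\kappa$ and $a_n=(-1)^nc_n$. Since
$J_{m+1}(z)/z=(J_m+J_{m+2})/(2m+2)$, the series \eqref{useries} reads
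\[
F=J_\kappa+\sum_{n\ge0}a_n(J_{m_n}+J_{m_n+2})=\sum_{n\ge0}(a_n+a_{n-1})J_{m_n}.
\]
By (T), each $a_n$ has a locally absolutely continuous derivative, as the Taylor
coefficients of $u$ do. Each power of $z$ occurs in finitely many terms, so we may
substitute the series into \eqref{EqF} as a formal power series. We use Bessel's equation
and a consequence of the recurrence relations \cite[(10.6.2)]{DLMF}:
\[
(\Theta^2+z^2)J_m=m^2J_m,\qquad\Theta(J_m+J_{m+2})=mJ_m-(m+2)J_{m+2}.
\]
The coefficient of $J_{m_n}$ must vanish, which gives
\[
(D^2+m_n^2-\kappa^2-V)(a_n+a_{n-1})+2m_nD(a_n-a_{n-1})=0.
\]
As $\Lambda_n(\zeta)=(\zeta+m_n)^2-\kappa^2$, this is \eqref{Rec}.
\end{proof}

\section{Decay of the coefficients}\label{S5}

In this section $q\in W_1^r[0,b]$ with $r=2p-1$, and $\sigma=p+1/2$, so that
$2\sigma=r+2$. We extend $q$ to a function in $W_1^r[0,\infty)$ with bounded support. The
$c_n$ are then defined on $(0,\infty)$ and are unchanged on $(0,b]$. We put
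$q_l=q^{(l)}(0)/l!$. Constants may depend on $q$, $\ell$, $p$ and $b$.

\subsection{Separation of the Taylor polynomial}

Let $X_j$ be the space of functions $f$ on $(0,\infty)$ such that
$e^{-\sigma\tau}f(e^\tau)\in W_1^j(\mathbb R)$. Equivalently, $D^if$ is integrable against
$x^{-\sigma-1}dx$ for $i\le j$. Functions in $X_1$ are $O(x^\sigma)$. Put
$Y_j=X_j\oplus\operatorname{span}\{x,\dots,x^p\}$.

\begin{lemma}\label{LemSplit}
For $n\ge0$ we have $c_n=\sum_{j=1}^pc_{n,j}x^j+\rho_n$ with $\rho_n\in X_{r+2}$. Put
$c_{-1,j}=0$ and $d_{n,j}=c_{n,j}-c_{n-1,j}$ for $1\le j\le p$, and let $d_{0,0}=1$,
$d_{n,0}=0$ for $n\ge1$. Then
\begin{align}
\Lambda_n(j)c_{n,j}-\Lambda_n(-j)c_{n-1,j}&=\sum_{i=0}^{j-2}q_{j-2-i}\,d_{n,i},
&&n\ge0,\label{RecT}\\
\Lambda_n(D)\rho_n-\Lambda_n(-D)\rho_{n-1}&=V\cdot(\rho_n-\rho_{n-1})+\sum_{j=1}^pd_{n,j}h_j,
&&n\ge1,\label{RecR}
\end{align}
where the functions $h_j\in X_r$ do not depend on $n$.
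\end{lemma}

\begin{proof}
For $0\le j\le p$ let $h_j=x^{j+2}(q-T)$, where $T$ is the Taylor polynomial of $q$ of
degree $p-2-j$, and $T=0$ if $j>p-2$. For large $x$, $h_j$ is a polynomial of degree at
most $p<\sigma$. For $i\le r$, $D^ih_j$ is a linear combination of the functions
$x^{j+2+l}(q-T)^{(l)}$, $l\le r$. Those with $l<r$ are $O(x^{p+1})$ at zero by Taylor's
formula, and the last one is $x^{j+2p+1}q^{(r)}$. Hence $h_j\in X_r$ and $x^jV\in Y_r$.
Also $V(e^\tau)\in W_1^r(\mathbb R)$. So multiplication by $V$ preserves $X_j$ and $Y_j$
for $j\le r$.

For $a\ge0$ the operator $H_af(x)=\int_0^1s^{a-1}f(sx)\,ds$ satisfies $(D+a)H_af=f$. It
maps $x^j$ to $x^j/(j+a)$ for $j\ge1$. It maps $X_j$ into $X_{j+1}$, because on
$e^{-\sigma\tau}f(e^\tau)$ it acts as convolution with $e^{-(a+\sigma)\tau}1_{\tau>0}$.

We prove $c_n\in Y_{r+2}$ by induction on $n$. Put $H=H_{2n}H_{2n+2\kappa}$ and
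$Sf=H(Vf)$. The function $g=H\bigl(\Lambda_n(-D)-V\bigr)c_{n-1}$ lies in $Y_{r+2}$. For
$n=0$ this holds because $\Lambda_0(0)=0$ and $V\in Y_r$. By Lemma \ref{LemRec},
$c_n-g-Sc_n$ is annihilated by $\Lambda_n(D)$ and tends to zero at the origin. The roots
of $\Lambda_n$ are nonpositive, so this function vanishes. Therefore
\[
c_n=g+Sg+\dots+S^{i-1}g+S^ic_n\qquad\text{for all }i\ge1.
\]
The terms containing $g$ lie in $Y_{r+2}$. Since $S^ic_n=O(x^{2i+1})$ at zero and $V$ has
bounded support, $VS^pc_n\in X_0$. Thus $S^{p+1}c_n\in X_2$. Each further application of
$S$ raises the index by two until $X_{r+2}$ is reached, so $c_n\in Y_{r+2}$.

Equations \eqref{RecT} and \eqref{RecR} are the components of \eqref{Rec} in the direct
sum $Y_r$.
\end{proof}

\subsection{The integrating factor}

For $n\ge p$ and $0\le\operatorname{Re}\zeta\le\sigma$ put
\[
W_n(\zeta)=\frac{\Gamma(n+1+\zeta/2)\,\Gamma(n+1+\kappa+\zeta/2)}
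{\Gamma(n+1-\zeta/2)\,\Gamma(n+1+\kappa-\zeta/2)}.
\]
Then $W_n/W_{n-1}=\Lambda_n(\zeta)/\Lambda_n(-\zeta)$ for $n>p$. Hence
\begin{equation}\label{Telescope}
\Lambda_n(\zeta)\xi_n-\Lambda_n(-\zeta)\xi_{n-1}=f_n\quad\Longrightarrow\quad
W_n\xi_n-W_{n-1}\xi_{n-1}=\frac{W_n}{\Lambda_n(\zeta)}f_n.
\end{equation}
For fixed $a\ge0$ and $\operatorname{Re}w\ge1$, the ratio $\Gamma(w+a)/\Gamma(w)$ has no
zeros and equals $w^a(1+O(1/|w|))$ \cite[(5.11.13)]{DLMF}. We apply this with
$a=\operatorname{Re}\zeta$ and with $w=n+1-\bar\zeta/2$ or $w=n+1+\kappa-\bar\zeta/2$.
Since $|\Gamma(\bar w)|=|\Gamma(w)|$, we obtain
\begin{equation}\label{Wsize}
W_n(j)=n^{2j}\bigl(1+O(1/n)\bigr)\quad(1\le j\le p),\qquad
|W_n(\sigma+iy)|\asymp(n+|y|)^{r+2}.
\end{equation}
The last two-sided estimate is uniform in $n\ge p$ and $y\in\mathbb R$.

\subsection{The Taylor coefficients}

Recall $k$ and $\lambda$ from \eqref{defk}. When $k=\infty$, a term $O(n^{-2k-5})$ stands
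for a sequence that vanishes for large $n$.

\begin{lemma}\label{LemTaylor}
We have $c_{n,1}=0$, and $c_{n,j}=O(n^{-2k-5})$ for $j\ne k+2$. If $k<\infty$, then
\begin{equation}\label{Product}
c_{n,k+2}=\frac{q_k}{\Lambda_0(k+2)}\prod_{i=1}^n\frac{\Lambda_i(-k-2)}{\Lambda_i(k+2)}
=An^{-2k-4}+O(n^{-2k-5}),\qquad A\ne0.
\end{equation}
In particular, $d_{n,j}=O(n^{-2k-5})$ for all $j$.
\end{lemma}

\begin{proof}
For $j=1$ the right side of \eqref{RecT} is an empty sum, so $c_{n,1}=0$.

\emph{The case $j<k+2$.} Put $j^*=j$ for even $j$ and $j^*=j-\lambda$ for odd $j$. We show
by induction on $j$ that $c_{n,j}=0$ whenever $2n\ge j^*$. Consider a term $q_ld_{n,i}$ of
\eqref{RecT} with $q_l\ne0$; here $l+i+2=j$. Since $l<k$, either $l$ is even or
$l\ge\lambda$. In both cases $i^*+2\le j^*$. By the induction hypothesis, or by the
definition of $d_{n,0}$, the term vanishes for $2n\ge j^*$. So \eqref{RecT} is homogeneous
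for these $n$. If $j^*<0$, the claim follows from $c_{-1,j}=0$. If $j^*\ge0$, it follows
because $j^*$ is even and $\Lambda_n(-j)=0$ for $2n=j^*$.

\emph{The case $j=k+2$.} For odd $i\le k$ we have $i^*<0$, so $d_{n,i}=0$ for all $n$. For
even $i\ge2$ we have $q_{k-i}=0$ by the minimality of $k$. The right side of \eqref{RecT}
thus reduces to $q_kd_{n,0}$, which gives the product in \eqref{Product}. None of the
factors $\Lambda_i(-k-2)=(2i-k-2)(2i+2\ell-1-k)$, $i\ge1$, is zero, because $k$ is odd and
$k<\lambda$. By \eqref{Telescope}, $W_n(k+2)c_{n,k+2}$ is a nonzero constant for $n\ge p$.
Now \eqref{Wsize} gives the asymptotics.

\emph{The case $j>k+2$.} By induction on $j$, the right side of \eqref{RecT} is
$O(n^{-2k-4})$. By \eqref{Telescope}, the increments of $W_n(j)c_{n,j}$ are
$O(n^{2j-2k-6})$, and this exponent is nonnegative. Summing and dividing by $W_n(j)$, we
obtain $c_{n,j}=O(n^{-2k-5})$.
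\end{proof}

\subsection{The remainder}

\begin{lemma}\label{LemRem}
Uniformly in $x>0$, we have $x^{-\sigma}\rho_n(x)=O(n^{-2p})+O(n^{-2k-5})$.
\end{lemma}

\begin{proof}
Let $\zeta=\sigma+iy$, and let $\hat f(y)=\int_0^\infty f(x)x^{-\zeta-1}dx$ be the Mellin
transform, that is, the Fourier transform of $e^{-\sigma\tau}f(e^\tau)$. It turns $D$ into
multiplication by $\zeta$, and $|\hat f(y)|\le C_f(1+|y|)^{-j}$ for $f\in X_j$. By Lemma
\ref{LemSplit} and \eqref{Wsize}, the numbers
\[
M_n:=\sup_{y\in\mathbb R}|W_n(\zeta)\hat\rho_n(y)|,\qquad n\ge p,
\]
are finite. We transform \eqref{RecR} and apply \eqref{Telescope}. Since
$|W_n(\zeta)/\Lambda_n(\zeta)|\le C(n+|y|)^r$, we obtain for $n>p$
\begin{equation}\label{Step}
M_n\le M_{n-1}+C\sup_y\,(n+|y|)^r\Bigl(\bigl|[V(\rho_n-\rho_{n-1})]^\wedge(y)\bigr|
+\sum_{j=1}^p|d_{n,j}\hat h_j(y)|\Bigr).
\end{equation}
As $h_j\in X_r$, we have $(n+|y|)^r|\hat h_j(y)|\le Cn^r$. By Lemma \ref{LemTaylor}, the
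sum over $j$ contributes $O(n^{r-2k-5})$.

Multiplication by $V$ becomes convolution with the Fourier transform of $V(e^\tau)$, which
is $O((1+|y|)^{-r})$. Also
$|\hat\rho_n(\eta)-\hat\rho_{n-1}(\eta)|\le C(M_n+M_{n-1})(n+|\eta|)^{-r-2}$. Using
$(n+|y|)^r\le2^r\bigl((n+|\eta|)^r+(1+|y-\eta|)^r\bigr)$ and then the Cauchy-Schwarz
inequality, we get
\[
\int_{\mathbb R}\frac{(n+|y|)^r\,d\eta}{(1+|y-\eta|)^r(n+|\eta|)^{r+2}}\le
2^r\int_{\mathbb R}\left(\frac1{(1+|y-\eta|)^r(n+|\eta|)^2}+\frac1{(n+|\eta|)^{r+2}}\right)d\eta
\le\frac C{n^{3/2}}.
\]
So the first term in \eqref{Step} contributes at most $Cn^{-3/2}(M_n+M_{n-1})$. For large
$n$ it follows that
\[
M_n\le(1+Cn^{-3/2})M_{n-1}+O(n^{r-2k-5}).
\]
The product $\prod(1+Cn^{-3/2})$ converges. For finite $k$ the exponent $r-2k-5$ is even,
hence different from $-1$. Therefore $M_n=O(1)+O(n^{r-2k-4})$. Fourier inversion now gives
\[
x^{-\sigma}|\rho_n(x)|\le CM_n\int_{\mathbb R}\frac{dy}{(n+|y|)^{r+2}}\le CM_nn^{-r-1},
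\]
and $r+1=2p$.
\end{proof}

\section{Convergence rate estimates}\label{S6}

\begin{theorem}\label{ThmRate}
Let $q\in W_1^{2p-1}[0,b]$, $p\in\mathbb N$. Let $k$ be given by \eqref{defk}, and put
$\alpha=\min\{2p-1,2k+3\}$.
\begin{enumerate}
\item There is a constant $C$ such that for all $x\in(0,b]$ and $N\ge1$
\begin{gather*}
|\beta_N(x)|\le\frac{Cx^{3/2}}{N^\alpha},\qquad
\|K(x,\cdot)-K_N(x,\cdot)\|_{L_2(0,x)}\le\frac{Cx}{N^\alpha},\\
\sup_{\omega\in\mathbb R}|u(\omega,x)-u_N(\omega,x)|\le\frac{Cx^{3/2}}{N^\alpha}.
\end{gather*}
\item The series \eqref{Kseries} converges absolutely and uniformly to the continuous
representative of $K(x,\cdot)$ on every segment $[0,x-\varepsilon]$, $\varepsilon>0$. If
$p\ge2$, the same is true on $[0,x]$.
\item If $k\le p-3$, then for every $x\in(0,b]$
\begin{equation}\label{Asympt}
\beta_n(x)=4A(-1)^nx^{k+2}n^{-2k-3}\bigl(1+O(1/n)\bigr),
\end{equation}
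with $A\ne0$ from \eqref{Product}. Neither of the two errors in part 1 is then
$O(N^{-2k-4})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $\beta_n=(-1)^n(4n+2\ell+3)c_n$. Lemmas \ref{LemSplit}--\ref{LemRem} give the
bound for $\beta_N$. They also give \eqref{Asympt}, since $k\le p-3$ means $2p\ge2k+6$.
The rest of part 1 follows from \eqref{Parseval} and \eqref{CS}.

For $a,a'\ge0$ and $0<\theta\le\pi/2$, \cite[Theorem 7.32.2]{Sz} states that
$|P_n^{(a,a')}(\cos\theta)|\le C\min\{n^a,n^{-1/2}\theta^{-a-1/2}\}$. Applied at both ends
of $[-1,1]$, it yields
\[
|\varphi_n(s)|\le C\bigl(1+n\sqrt{1-s^2}\bigr)^{-1/2},\qquad0\le s\le1.
\]
We always have $\alpha\ge1$, and $\alpha\ge3$ if $p\ge2$. Part 2 follows by the
Weierstrass test.

For the last statement of part 3, note that $u_N-u_{N-1}=\beta_N(x)j_{\nu-1/2}(\omega x)$
with $\nu=2N+\kappa+1$. Take $\omega=\nu/x$. Since $\nu^{1/3}J_\nu(\nu)$ has a positive
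limit \cite[(10.19.8)]{DLMF}, we obtain from \eqref{Asympt}
\[
\sup_{\omega\in\mathbb R}|u_N(\omega,x)-u_{N-1}(\omega,x)|\ge c(x)N^{-2k-3-5/6}
\]
for large $N$, with $c(x)>0$. Hence $\sup_{\omega}|u-u_N|$ is not $O(N^{-2k-4})$. By
\eqref{CS}, neither is the error for the kernel.
\end{proof}

\begin{corollary}
Let $q\in W_1^{2p-1}[0,b]$ and $x\in(0,b]$. Each of the two estimates \eqref{Claim} holds
if and only if $p\le2k+3$. In particular, they hold if $p\le5$, if $\ell=0$, or if $q$
has an even extension in $W_1^{2p-1}[-b,b]$.
\end{corollary}

\begin{proof}
If $p\le2k+3$, then $\alpha\ge p$. If $p\ge2k+4$, then $k\le p-3$ and part 3 of Theorem
\ref{ThmRate} applies. Finally, $k\ge1$ always, and $k=\infty$ in the last two cases.
\end{proof}

\begin{example}
Let $\ell=1$ and $q(x)=x$. Then $k=1$ for every $p\ge3$, and
$\Lambda_n(\zeta)=(\zeta+2n)(\zeta+2n+3)$. The product \eqref{Product} telescopes:
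\[
c_{n,3}=\frac1{18}\prod_{i=1}^n\frac{(2i-3)\,2i}{(2i+3)(2i+6)}
=\frac{-1}{(2n-1)(2n+1)(2n+3)(n+1)(n+2)(n+3)}.
\]
Thus $\beta_n(x)\sim(-1)^{n+1}x^3/(2n^5)$. Although the potential is a polynomial, both
estimates \eqref{Claim} fail for all $p\ge6$.
\end{example}

\begin{remark}
The discrepancy with \cite{KT} can be traced to the large-$\omega$ expansion
\cite[(2.8)--(2.9)]{KT}, for which that paper refers to the proof of
\cite[Proposition 4.5]{KTC}. Substituting
$\sum_iB_i(x)(x/\omega)^ib_{\ell+i}(\omega x)$, $B_0=1$, into \eqref{Eq} leads to
\[
2xB_{i+1}'+2(i+1)B_{i+1}=qB_i-B_i''+\frac{2\ell}xB_i'.
\]
The recursion used in \cite{KTC} has $x^{-1}\int_0^xB_i''\,dt$ in place of $B_i'/x$. The
two agree only if $B_i'(0)=0$, whereas already $B_1'(0)=q'(0)/4$. The potentials $x^2$ and
$q_m$ tested numerically in \cite[Section 8]{KT} are even near the origin, so these tests
could not reveal the effect.
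\end{remark}

\end{document}
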